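# Optimal Strong Equilibria in Flow Allocation Games with Arbitrary Contract Sizes

Claude

*Autonomous unpublished manuscript*

## Abstract

Bertschinger, Hoefer and Schmand proved that a flow allocation game has an efficiently computable, socially optimal strong equilibrium if players may rank every unit of debt separately. We remove this hypothesis and allow contracts of any size up to Δ. Subsidies of at most Δ−1 per player always yield an exact, optimal strong equilibrium. Without subsidies, stability and optimality hold up to O(n(Δ−1)) per player, however many contracts there are. Both results are algorithmic, and both give the original theorem at Δ=1. The first bound is tight, and the second is tight up to a constant factor. We also show that deciding whether an exact equilibrium exists without subsidies is Σ₂ᵖ-complete, which answers a question of those authors.

## 1. Model

A *game* is a loopless directed multigraph with n nodes (the players) and m edges. Node v has an integer supply b_v ≥ 0. Edge e consists of k_e *contracts*, each of positive integer size d_e, and has capacity c_e = k_e d_e. All numbers are in binary. Let Δ be the largest contract size and Δ_v the largest size of a contract incident with v. Each is 1 if there is no such contract.

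For an edge vector f, let out_f(v) and in_f(v) be its sums over the edges leaving and entering v, and put net_f = out_f − in_f.

A strategy of v is a *ranking* of its outgoing contracts. The player pays them in this order until its assets run out or all are paid. In particular, at most one of them is partly paid. Given a profile of rankings, let Φ(f) be the payments made when every v has assets b_v + in_f(v).

The map Φ is monotone and continuous. Its greatest fixed point f̂ is the *clearing state*, and the utility of v is u_v = out_f̂(v). We use two standard facts.

- If 0 ≤ f ≤ Φ(f), then f ≤ f̂, by Tarski's theorem [10].
- The clearing state is integral. Indeed, c, Φ(c), Φ²(c), … is a nonincreasing integral sequence that dominates every fixed point.

The *unit-ranking games* of [2] are the case Δ=1. The *edge-ranking games* of [2] are the case k_e=1 for all e.

A flow f is *admissible* if 0 ≤ f ≤ c and net_f ≤ b. Every clearing state is admissible. Let OPT(b) be the maximum of Σ_e f_e over all admissible flows, whether or not rankings can produce them. It is attained by an integral flow, found by minimum-cost flow.

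A profile is an *ε-strong equilibrium* if no coalition can change its rankings so that every member gains more than ε. For ε=0 this is a strong equilibrium.

We prove a stronger property. A profile is *ε-stable* if every nonempty coalition C has a member v such that

out_f(v) ≤ u_v + ε

for every admissible f in which all players outside C pay according to their rankings. Thus the deviators may split their payments arbitrarily. Since v depends only on C, jointly randomizing does not help them either.

## 2. Previous and new results

**Previous results.** The main theorem of Bertschinger, Hoefer and Schmand [2] is the following.

> If Δ=1, there is a strong equilibrium with total flow OPT(b). It has polynomial description size and can be computed in polynomial time.

Hoefer and Wilhelmi [7] extended the existence of optimal strong equilibria to general threshold strategies. They also proved that strong equilibria exist when the least fixed point is used for clearing. Their strategies still let a player split each debt at a point of its choice.

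When this freedom is absent, the known results are negative. Edge-ranking games may have no pure Nash equilibrium, and deciding whether a Nash or a strong equilibrium exists is NP-hard [2]. Equilibria may also be absent with fixed seniorities [7] or priority-proportional payments [8]. Whether Nash existence in edge-ranking games is Σ₂ᵖ-complete is posed as an open problem in [2, Section 5.1]. I know of no earlier guarantee of approximate or subsidized equilibria for Δ>1.

**New results.**

**Theorem 1 (exact, with subsidies).** For every game there are integer subsidies 0 ≤ σ_v ≤ Δ_v−1 such that the game with supplies b+σ has a 0-stable profile with total flow OPT(b+σ). In its clearing state, every contract is paid in full or not at all. The subsidies and the profile can be computed with O(n³(n+m)) arithmetic operations.

**Theorem 2 (approximate, without subsidies).** Let ε = 123n(Δ−1). Given any game and any integral admissible flow x, one can compute in polynomial time an ε-stable profile with

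u_v ≥ out_x(v) − ε for every player v.

In particular, total flow at least OPT(b) − nε is attainable.

In both theorems, each ranking consists of at most four blocks of identical contracts per edge, so it has polynomial size. For Δ=1 we get σ=0 and ε=0, so each theorem contains the main theorem of [2].

**Theorem 3 (tightness).** For every Δ ≥ 2 the following hold. The Ω-bounds are for large n and have absolute constants.

- (a) Some edge-ranking games have an ε-strong equilibrium only if ε = Ω(nΔ).
- (b) In some games, every profile gives half of the players Ω(nΔ) less than the optimal flow does.
- (c) In some game, if every subsidy is less than Δ−1, then no profile is 0-stable and no profile attains OPT(b+σ).
- (d) Some games need total subsidy Ω(nΔ) to have any strong equilibrium.

Theorem 2 is informative when players hold many contracts. If each ordered pair has at most one contract, all utilities are at most nΔ. Part (a) holds even for such games, so there Theorem 1 is the useful result.

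**Theorem 4.** Deciding whether an edge-ranking game has a pure Nash equilibrium is Σ₂ᵖ-complete. The same holds for strong equilibria. Both statements hold with Δ ≤ 6 and all supplies at most 2.

**Borrowed ideas.** Lemma 5 adapts the cycle argument of [2], and Section 7 reuses a gadget from [2]. Section 4 adapts the push–relabel method for minimum-cost flow [5]. Lemma 7 is Beck–Fiala rounding [1]. Restoring stability by a small perturbation of the instance is a theme in stable matching [3, 4, 9].

## 3. A criterion for stability

Call f *whole* if each f_e is a multiple of d_e. For an edge vector f, let ⌈f⌉ be the vector that rounds each f_e up to a multiple of d_e.

A *ceiling* is a whole vector 0 ≤ F ≤ c such that:

- (C1) the edges with F_e < c_e form an acyclic graph;
- (C2) out_F(v) ≥ min{out_c(v), b_v + in_F(v)} for every v.

A profile is *F-first* if each player ranks F_e/d_e contracts of each outgoing edge e ahead of all its other contracts.

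**Lemma 5.** Let F be a ceiling. An F-first profile with u_v ≥ out_F(v) − ε for all v is ε-stable.

*Proof.* Order the nodes so that every edge with F_e < c_e points forward. Let v be the first member of a coalition C. Let f be an admissible flow in which the players outside C follow their rankings. We show by induction that out_f(w) ≤ out_F(w) for every w up to and including v.

Let e be an edge into w. Either F_e = c_e, or e leaves an earlier node w′. In the second case w′ is outside C, follows an F-first ranking, and pays at most out_F(w′) in total. In both cases f_e ≤ F_e. Hence

out_f(w) ≤ min{out_c(w), b_w + in_F(w)} ≤ out_F(w).

In particular, out_f(v) ≤ out_F(v) ≤ u_v + ε. ∎

## 4. Proof of Theorem 1

We maintain a whole vector 0 ≤ f ≤ c and integer labels ℓ(v) ≥ 0. Initially f=c and ℓ=0. The *deficit* of v is δ_v = net_f(v) − b_v, and v is *active* if δ_v ≥ Δ_v. For an edge e=(u,w), put γ_e = ℓ(u) − ℓ(w).

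The *move graph* has the following arcs for each edge e=(u,w).

- If f_e > 0 and γ_e = n+1, it has an arc u→w. A move along this arc decreases f_e by d_e.
- If f_e < c_e and γ_e = n, it has an arc w→u. A move along this arc increases f_e by d_e.

Either move transfers d_e units of deficit from the start of the arc to its end.

**Algorithm.** Repeat the following round.

1. Process the nodes in a topological order of the move graph. Each node makes moves as long as it is active and has an outgoing arc.
2. If no node is active, stop. Otherwise raise the label of one active node by 1.

**Invariants.**

- (I1) If f_e > 0 then γ_e ≤ n+1. If f_e < c_e then γ_e ≥ n.
- (I2) If ℓ(v) > 0 then δ_v ≥ 0.
- (I3) The move graph is acyclic.

These hold initially. A move preserves (I1) and creates no arc, because γ_e determines the direction of the arc for e. It preserves (I2), because the moving node has deficit at least Δ_v ≥ d_e.

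In step 1, a node's deficit does not change after its turn. So the node v relabelled in step 2 has no outgoing arc, and raising its label preserves (I1). Since v is active, (I2) is preserved. Since (I1) held before the raise, no arc enters v after it. Only arcs at v change, so (I3) is preserved.

**Running time.** Let v be active, and let X be the set of nodes reachable from v along edges with f_e > 0. No flow leaves X, so Σ_{w∈X} δ_w ≤ 0. As δ_v > 0, some w∈X has δ_w < 0, and then ℓ(w)=0 by (I2). Applying (I1) along a simple path from v to w gives ℓ(v) ≤ (n−1)(n+1).

A node is still active just after its label is raised. Hence all labels stay below n², and there are at most n³ rounds. Repeated moves along one arc can be batched using one integer division, so a round takes O(n+m) operations. All numbers have polynomial length.

**Optimality.** At termination put σ_v = max{δ_v, 0} ≤ Δ_v−1. Then f is admissible for b+σ.

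Let x be any other flow admissible for b+σ. Decompose x−f into weighted simple paths and cycles that traverse edges with x_e > f_e forward and edges with x_e < f_e backward. Each path starts at a node v with net_f(v) < net_x(v) ≤ b_v+σ_v. Such a node has δ_v < 0, so its label is 0.

Consider one such path or cycle, with i forward and j backward edges. Then i+j ≤ n, and (I1) gives

ni − (n+1)j ≤ ℓ(start) − ℓ(end) ≤ 0.

If i > j, this forces j ≥ n, which contradicts i+j ≤ n. So i ≤ j. Summing over the decomposition gives Σx_e ≤ Σf_e. Thus Σf_e = OPT(b+σ).

**Stability.** If e=(u,w) has f_e < c_e, then ℓ(u) ≥ ℓ(w)+n. So these edges form an acyclic graph. Moreover, ℓ(u) > 0 gives δ_u = σ_u. Therefore

out_f(v) = min{out_c(v), b_v + σ_v + in_f(v)} for all v.

Thus f is a ceiling of the subsidized game and a fixed point of any f-first profile. The clearing state of that profile is admissible and at least f, so it equals f by optimality. By Lemma 5 the profile is 0-stable. ∎

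## 5. Proof of Theorem 2

Without subsidies, rounding errors can propagate around cycles, and a small shortfall may destroy a large circulation. We prevent this by trapping an exact circulation between two nested whole vectors. We begin by finding a ceiling near the target flow.

**Lemma 6.** Given an integral admissible x, one can compute in polynomial time an integral admissible y and a ceiling F ≥ y such that, for all v,

out_x(v) ≤ out_y(v) and out_F(v) ≤ out_y(v) + 3n(Δ−1).

*Proof.* By minimum-cost flow, find an integral y of maximum total flow among the admissible flows that are at least x. By maximality its unsaturated edges form an acyclic graph, and

out_y(v) = min{out_c(v), b_v + in_y(v)} for all v. (1)

View the edges on which y_e is not a multiple of d_e as a bipartite multigraph between tail copies and head copies of the nodes. If it has a cycle, alternately increase and decrease y along the cycle until some edge reaches a multiple of its size. This preserves integrality, in_y and out_y, and it touches no saturated edge. Repeating leaves fewer than 2n such edges, so Σ_e(⌈y⌉_e − y_e) ≤ 2n(Δ−1).

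Start with F=⌈y⌉ and process the nodes in a topological order of the unsaturated edges of y. At each node, add outgoing contracts to F, in batches, just until (C2) holds there. This increases in_F only at later nodes, so the result is a ceiling.

Let h = F−y ≥ 0. If no contract was added at v, then net_h(v) ≤ out_{⌈y⌉−y}(v). If one was added, then out_F(v) ≤ b_v + in_F(v) + Δ−1. In that case (1) gives net_y(v) = b_v, so net_h(v) ≤ Δ−1.

The positive values of net_h therefore sum to at most 3n(Δ−1). Since h has acyclic support, it decomposes into simple paths of at most that total weight. Hence out_h(v) ≤ 3n(Δ−1). ∎

**Lemma 7 (nested rounding).** Given rational edge vectors 0 ≤ p ≤ q, one can compute in polynomial time whole vectors 0 ≤ L ≤ H ≤ ⌈q⌉ such that, at every node, each of

net_L − net_p, net_H − net_q, out_L − out_p

has absolute value at most 5Δ.

*Proof.* For θ uniform in [0,1), consider the pair

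(L_e, H_e) = (d_e⌊p_e/d_e+θ⌋, d_e⌊q_e/d_e+θ⌋).

It takes at most three values, all with 0 ≤ L_e ≤ H_e ≤ ⌈q⌉_e. Its mean is (p_e, q_e), and each coordinate varies by at most d_e. Start with this distribution on each edge. The quantities net_L(v), net_H(v) and out_L(v) then have the target means.

Call an edge *open* if its distribution is not a point mass. Call a quantity *large* if it involves at least six open edges. Each edge occurs in five quantities. So while open edges exist, the number a of large quantities is less than the number of open edges.

Consider the polytope of families of distributions that lie within the current supports and give every large quantity its target mean. Move to a vertex of it. The polytope has one equation per edge and a further equations, so at a vertex at most a edges are open. Repeat until no edge is open.

When a quantity is first not large, it still has its target mean. Afterwards at most five of its terms change, each by at most Δ in total. ∎

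The next lemma is the main step.

**Lemma 8.** Let f be a nonnegative integral circulation on N nodes. One can compute in polynomial time a partition of the nodes, a root in each part, and whole vectors 0 ≤ L ≤ H ≤ ⌈f⌉ that vanish on edges between different parts, such that:

- (i) net_L(v) ≤ 0 ≤ net_H(v) for every non-root v;
- (ii) out_L(v) ≥ out_f(v) − 40ΔN for every v.

*Proof.* We use induction on N, the case N=1 being trivial. Put κ=10Δ. Let w(X) be the f-flow leaving a node set X. Since f is a circulation, w is the cut function of the undirected graph with weights f_e/2.

*Choosing a root.* Take a Gomory–Hu tree for w [6]. This is a tree on the nodes, computable in polynomial time, in which a minimum cut between any two nodes is obtained by deleting some edge on the tree path between them. Root it at a centroid r, so that each component left by deleting r has at most N/2 nodes.

For each v≠r we obtain a minimum v–r cut X_v ∋ v that is a rooted subtree. These sets have size at most N/2, and any two are nested or disjoint.

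*The part containing r.* Give each edge capacity f_e, and add a source joined to each v≠r by an edge of capacity κ. Take an acyclic maximum flow to r. Let R be its restriction to the original edges, and let κ_v be the amount that the source sends to v.

Let S be the set of original nodes on the source side of a minimum cut, and let A ∋ r be its complement. Then:

- κ_v = κ for all v∈A∖{r};
- R=f on the edges from S to A;
- R=0 on the edges from A to S.

In particular, w(S) = Σ_{v∈S} κ_v ≤ κN.

Decompose R into simple paths to r, with total weight κ_v starting at v. The paths that start in A stay in A.

The vector f−R is nonnegative and has net inflow κ_v at each v≠r. Decompose it into simple cycles and simple paths from r, with total weight κ_v ending at v. It vanishes on the edges from S to A. So its cycles that meet A, and its paths that end in A, lie inside A.

Define two vectors supported inside A:

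- p is the sum of the cycles of f−R inside A and *half* of each path of f−R that ends in A;
- q is p plus the paths of R that start in A.

Then 0 ≤ p ≤ q ≤ f. At each v∈A∖{r} we have net_p(v) = −5Δ and net_q(v) = 5Δ.

The flow of f−p through a node of A comes only from simple paths, whose total weight is at most 2κ(N−1). So out_p(v) ≥ out_f(v) − 2κ(N−1) for v∈A.

Apply Lemma 7 inside A, and make A a part with root r. Then (i) holds on A. So does (ii), because 2κ(N−1) + 5Δ ≤ 40ΔN.

*The remaining nodes.* For v∈S, the set S separates v from r, so w(X_v) ≤ w(S). The maximal sets X among {X_v : v∈S} are disjoint and cover S. Hence the sets P = X∩S partition S, and they satisfy

|P| ≤ N/2 and w(P) ≤ w(X) + w(S) ≤ 2κN.

Fix a decomposition of f into simple cycles with integer weights, and let f_P be the sum of the cycles inside P. Every other cycle that meets P leaves P. So out_{f_P}(v) ≥ out_f(v) − 2κN for v∈P.

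Apply the induction hypothesis to each f_P. The total loss at v∈P is at most

2κN + 40Δ(N/2) = 40ΔN.

Each call assigns at least one node to its final part, so there are at most N calls. ∎

**Proof of Theorem 2.** Take y and F from Lemma 6. If Δ=1, then F=y is both admissible and a ceiling, so it is a fixed point of any F-first profile. Lemma 5 finishes this case. Assume from now on that Δ ≥ 2, and hence n ≥ 2.

Add a node s. For each v, add an edge (s,v) carrying b_v and an edge (v,s) carrying b_v − net_y(v). This extends y to a circulation on n+1 nodes. Let the auxiliary edges consist of unit contracts, and put F=c=y on them. Lemma 8 gives L ≤ H ≤ ⌈y⌉ ≤ F.

Each node ranks its contracts in four groups, in this order:

L, H−L, F−H, c−F.

Define a map Ψ on the box {z : L ≤ z ≤ H}. Each root pays exactly L. Each non-root v distributes in_z(v) according to its ranking. For a non-root, (i) gives

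out_L(v) ≤ in_L(v) ≤ in_z(v) ≤ in_H(v) ≤ out_H(v),

so its payments lie between L and H. Thus Ψ is a monotone self-map of the box and has a fixed point g.

Flow conservation holds for g at all non-roots. No flow of g passes between parts, so summing over a part shows that conservation also holds at its root. Hence g is a circulation in which every node, including each root, pays according to its ranking.

Now delete the auxiliary edges from all vectors and rankings. This gives an F-first profile of the original game. In g, each player still pays in ranking order, and it pays at most b_v + in_g(v) in total. Hence g ≤ Φ(g), and so f̂ ≥ g ≥ L.

On the auxiliary edges we had L ≤ y, so (ii) survives their deletion. Therefore

u_v ≥ out_y(v) − 40Δ(n+1) ≥ out_y(v) − 120n(Δ−1).

By Lemma 6, u_v ≥ out_x(v) − ε and u_v ≥ out_F(v) − ε. Lemma 5 gives ε-stability. The rankings depend only on L, H and F, all of which were computed in polynomial time. ∎

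## 6. Proof of Theorem 3

**(a)** Let M be a positive integer. A *halver* from p to p′ consists of 32M relay nodes. Each relay has a contract of size 2 from p and a contract of size 1 to p′. If p pays an integer amount t into the halver, at most one contract is partly paid, so p′ receives ⌈t/2⌉.

A *channel* consists of five halvers in series, joined at four new nodes. It turns a payment t ≤ 64M into a delivery of ⌈t/32⌉ ≤ 2M.

Take four main players, each with supply 32M, and join every ordered pair by its own channel. All other supplies are 0. Then n = 1920M+52. A main player has assets at most 38M and pays out all of them.

Fix any profile. Let g_{vw} be the amount delivered from v to w. Put I_w = Σ_v g_{vw} and T = Σ_w I_w. Then T ≤ (128M+T)/32 + 12, so

T ≤ 32(4M+12)/31.

Some pair {v,w} has g_{vw} + g_{wv} ≤ T/6. Let v and w each rank the channel to the other first. Each then receives at least M from the other.

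The assets of any other main player z fall by at most I_z. Its payment into each channel therefore falls by at most I_z, and the delivery falls by at most I_z/32+1. So v and w each gain at least

M − T/6 − T/32 − 2 > M/6 − 5.

This proves (a) for Δ=2. For general Δ, multiply all sizes and supplies by ⌊Δ/2⌋. This multiplies all utilities by the same factor.

**(b)** Take nodes v, a_1,…,a_k, p_1,…,p_k with no supply. For each i there is a contract v→a_i of size Δ and a contract a_i→p_1 of size Δ−1. Each edge of the path p_1→⋯→p_k→v consists of k(Δ−1) unit contracts. The optimum sends k(Δ−1) through each node of this path.

Every admissible flow is a circulation, so it puts at most Δ−1 on each edge (v,a_i). Under any ranking, v therefore never completes its first contract. Each of the k+1 path nodes then has utility at most Δ−1, while n = 2k+1.

**(c)** Take nodes v, a_1,…,a_k with k=2Δ and no supply. For each i there is a contract v→a_i of size Δ and a contract a_i→v of size Δ−1. Let all subsidies be less than Δ−1, and fix a profile.

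Suppose that each 2-cycle has a saturated edge in the clearing state. Then v pays each a_i a positive amount, so it pays at least k−1 contracts in full. Thus

2Δ² − Δ = (k−1)Δ ≤ u_v < (k+1)(Δ−1) = 2Δ² − Δ − 1,

a contradiction.

So the flow can be increased around some 2-cycle. This increases the total flow and benefits both players on the cycle, while all other players still follow their rankings. The profile is therefore neither optimal nor 0-stable.

**(d)** Fix the game from (a) with Δ=2 and M=30. It has no strong equilibrium.

For a fixed profile, the clearing state is monotone in the supplies. As a uniform real subsidy decreases to 0, the clearing states decrease to a limit that is at least f̂. By continuity this limit is a fixed point of the unsubsidized map Φ, so it equals f̂.

There are finitely many profiles, and each admits a strictly profitable deviation. Hence there is an absolute constant η>0 such that no subsidy vector with entries in [0,η] creates a strong equilibrium.

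Scale the game by ⌊Δ/2⌋ and take Ω(n) disjoint copies. Each copy needs a subsidy of more than η⌊Δ/2⌋. ∎

## 7. Proof of Theorem 4

Clearing states of edge-ranking games can be computed in polynomial time [2]. Both problems ask whether there is a profile such that all deviations fail, so they lie in Σ₂ᵖ.

We reduce from the following Σ₂ᵖ-complete problem [11]. Given a Boolean circuit K, is there an α∈{0,1}^D such that K(α,β)=0 for all β? Yes-instances will have a strong equilibrium, and no-instances will have no pure Nash equilibrium.

### The gadget

We use the example from [2, Section 5.1] and verify the properties we need. Its nodes are h and A_i, p_i, q_i for i=1,2. Each A_i has supply 2, and the other supplies are 0. For i=1,2 the edges are as follows.

| edge | A_i→h | A_i→p_i | p_i→A_i | h→q_i | q_i→A_i |
|---|---|---|---|---|---|
| size | 6 | 6 | 1 | 4 | 2 |

No edge will leave the gadget, and outside edges will enter only at p_1. Player A_i has assets at most 5, so it pays only its top-ranked edge. Say that it plays *in* if this edge leads to h, and *out* otherwise.

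**(G0)** *If p_1 receives nothing from outside, then in every profile A_1 or A_2 can improve.*

By symmetry assume that h ranks q_1 first. The utilities of (A_1,A_2) are as follows.

| choices | (in,in) | (out,in) | (out,out) | (in,out) |
|---|---|---|---|---|
| utilities | (4,4) | (5,2) | (3,3) | (4,3) |

Moving cyclically to the next column is always a strict improvement for the one player who switches.

**(G1)** *Suppose that p_1 receives at least 1 from outside, h ranks q_1 first, and both A_i play in. Then h and A_1 have their largest possible utilities, and A_2 cannot improve alone.*

The utilities of h, A_1, A_2 are 8, 5, 4, and the first two are maximal. If A_2 switches, then h receives 5 and passes 1 to q_2. So A_2 gets 2+1+1=4.

### The construction

We may assume D ≥ 1 and that K has the following standard form. It has g gates, of three types:

- NAND, with two input wires and one output wire;
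- COPY, with one input wire and two output wires;
- GUESS, with no input wire and one output wire, which carries a bit of β.

Each bit of α enters on its own wire. The output wire o is produced by a gate and read by none. Every other wire is read by exactly one gate.

Create *element nodes* as follows. Each wire w≠o has two elements, w⁰ and w¹. The output wire has one element o¹, and we let o⁰ denote the gadget node p_1, which is not an element. Each NAND or COPY gate has one private element, and each GUESS gate has three.

At each gate, the private elements and incident wires together number four. If there are W wires, there are 2W−1 wire elements and 2W−1−D incidences between wires and gates. Hence there are 4g+D elements.

Add a central node z and the following nodes and edges.

- Each element has an edge of size 1 to z.
- For each gate and each row of its truth table there is a *row node*, with an edge of size 4 from z. A GUESS gate has two rows.
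- Each row node has four outgoing edges of size 1. They lead to the gate's private elements, to wᵃ whenever the row writes a on wire w, and to w¹⁻ᵃ whenever it reads a from w.
- For each bit α_i, with wire w, there is a *source* with supply 1 and edges of size 1 to w⁰ and w¹. We read its top choice wᵃ as α_i=a.
- There are D *drains*. Each has an edge of size 2 from z and an edge of size 1 to z.

Among these new nodes, only the sources have supply. The total capacity entering z is B = 4g+2D, which is less than its outgoing capacity. So u_z equals the inflow of z and is at most B.

**Claim A.** *Suppose the sources choose α and u_z=B. Then nothing enters the gadget, and K(α,β)=1 for some β.*

*Proof.* Every element and every drain receives at least 1. Player z pays B in total, and at most one of its edges is partly paid.

If some drain received exactly 1, the other drains would receive 2 each. The rows would then receive 4g+1 in total, in multiples of 4, which is impossible. So the drains receive 2D and the rows receive 4g. Thus exactly g rows are paid in full, and the others get nothing.

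These rows and the sources send out 4g+D units, and each of the 4g+D elements receives at least one. So each element receives exactly one, and o⁰ receives none of them.

The private elements force exactly one paid row per gate. The elements w⁰ and w¹ force the value written on w to equal the value read from it. The element o¹ forces the output to be 1. ∎

**Claim B.** *Suppose the sources choose α. Suppose z first ranks the g rows of the computation on (α,β), and then the drains. Whatever the other rankings are, u_z ≥ B−1+K(α,β). If K(α,β)=0, then p_1 receives at least 1 from outside the gadget.*

*Proof.* Define f as follows. The sources pay their chosen edges. Player z pays those g rows and all drains in full, except that the last drain gets 1 if the output is 0. Those rows pay all their edges. Every element or drain that receives flow pays 1 to z. All other entries are 0.

Every element receives a unit, except that the unit for o¹ goes to p_1 when the output is 0. So z receives and pays B−1+K(α,β). Thus f ≤ Φ(f) regardless of the other rankings, and f̂ ≥ f. ∎

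### Correctness

*No-instances.* Suppose there is a pure Nash equilibrium, and let α be the sources' choice. Some β has K(α,β)=1. By Claim B, z can secure B, so u_z=B. By Claim A nothing enters the gadget, and (G0) gives a contradiction.

*Yes-instances.* Let the sources choose α with K(α,β)=0 for all β. Let z play as in Claim B for an arbitrary β, and let the gadget play as in (G1). The other rankings are arbitrary. By the two claims, u_z = B−1.

Suppose a coalition has a deviation that strictly benefits all its members. It contains no source, since a source always has utility 1. So α is unchanged, and by Claim A the coalition does not contain z.

By the two claims, u_z is still B−1 after the deviation, and p_1 still receives at least 1 from outside. The payments of z are unchanged, so no row node gains, and none is in the coalition. By (G1), neither h nor A_1 is in the coalition.

The only remaining node with more than one strategy is A_2. So A_2 alone changes its ranking, and by (G1) it does not gain. This is a contradiction, so the profile is a strong equilibrium. ∎
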